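# Sharp and universal counting fluctuations in the orthogonal–unitary crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of eigenvalues below a bulk energy for Wigner matrices that interpolate between the real symmetric and complex Hermitian classes. We prove a central limit theorem for general entry distributions and every value of the interpolation parameter. Polynomially above the critical scale, we compute every cumulant with a polynomially small error. For Gaussian entries in that range, we show that the bulk spectrum is a GUE spectrum displaced by an independent Gaussian field. This gives Fisher–Hartwig asymptotics and the optimal rigidity constant.

## 1. Results

Let $S$ be real symmetric and $A$ real antisymmetric, both $N\times N$. The variables $S_{ab}$ ($a\le b$) and $A_{ab}$ ($a<b$) are independent and centred, with $\mathbb ES_{ab}^2=1+\delta_{ab}$ and $\mathbb EA_{ab}^2=1$. Each of their moments is bounded uniformly in $N$. Within each matrix, the entries above the diagonal are identically distributed. For $\sigma=\sigma_N=e^{-T}\in[0,1]$, put
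$$H=\sqrt{\frac{1+\sigma}{2N}}\,S+i\sqrt{\frac{1-\sigma}{2N}}\,A,\qquad \kappa_4=N^2\,\mathbb E|H_{12}|^4-2-\sigma^2. \tag{1.1}$$
With Gaussian entries, $\kappa_4=0$ and $H$ is the Pandey–Mehta ensemble $\sqrt\sigma\,\mathrm{GOE}+\sqrt{1-\sigma}\,\mathrm{GUE}$ [PM].

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues. Let $\rho$ be the semicircle density on $[-2,2]$ and $F$ its distribution function, and define $\gamma_k\in[-2,2]$ by $F(\gamma_k)=k/N$. Set
$$\mathcal N(E)=\#\{k:\lambda_k\le E\},\qquad h(E)=\mathcal N(E)-NF(E).$$
"Bulk" means in a fixed compact subinterval of $(-2,2)$. We write $E=-2\cos\theta$ with $0<\theta<\pi$, and define
$$M_\sigma(E)=-\frac{\arg(1-\sigma e^{2i\theta})}{2\pi},\qquad C_\sigma(E,E')=\sum_{n\ge1}\frac{\sigma^n\sin n\theta\sin n\theta'}{\pi^2n}=\frac1{2\pi^2}\log\left|\frac{1-\sigma e^{i(\theta+\theta')}}{1-\sigma e^{i(\theta-\theta')}}\right|.$$

### Previous results

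For $\sigma\in\{0,1\}$, the central limit theorem for $h(E)$ is due to Gustavsson [Gu] and O'Rourke [OR] for Gaussian entries. Bourgade–Mody [BM] and Landon–Sosoe [LS1] proved it for Wigner matrices, and [LS1] also gives the fourth-cumulant correction to the mean of an eigenvalue. For the GUE, exponential moments of $h$ were computed by Its–Krasovsky [IK] and Charlier [Ch]. The leading order of $\max h$ in the two pure classes was found in [CFLW, BLZ].

In the crossover, He [He] treated smooth mesoscopic statistics. Eisley and Zhang [EZ] proved universality of bulk gaps at $1-\sigma\asymp N^{-1}$ and of the edge at $1-\sigma\asymp N^{-1/3}$. For the counting function, the best result I know is Campbell's [Ca]. For *Gaussian* entries and $T\asymp N^{-1+\vartheta}$ with fixed $0<\vartheta<1$, he proves a central limit theorem together with
$$\mathbb Eh(E)=O((\log N)^{1/4}),\qquad \operatorname{Var}h(E)=\frac{1-\vartheta/2}{\pi^2}\log N+O((\log N)^{3/4}).$$

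### New results

The first theorem removes the Gaussian assumption and replaces both diverging errors by polynomially small ones.

**Theorem 1 (all cumulants).** For each $\delta>0$ there is $c>0$ with the following property. If $H$ is as in (1.1) and $1-\sigma\ge N^{-1+\delta}$, then uniformly for bulk $E$,
$$\mathbb Eh(E)=M_\sigma(E)+\frac{\kappa_4}{4\pi}\sin4\theta+O(N^{-c}),$$
$$\operatorname{Var}h(E)=\frac1{2\pi^2}\left[\log\frac{N(4-E^2)^{3/2}\sqrt{(1+\sigma)^2-\sigma E^2}}{1-\sigma}+1+\gamma_{\rm Euler}+\kappa_4\sin^22\theta\right]+O(N^{-c}).$$
For each fixed $j\ge2$, the cumulant of order $2j-1$ is $O(N^{-c})$, and the cumulant of order $2j$ is
$$(-1)^{j+1}\frac{(2j)!\,\zeta(2j-1)}{j\,(2\pi)^{2j}}+O(N^{-c}).$$

The second theorem has no restriction on $\sigma$, so it includes the critical window.

**Theorem 2 (all parameters).** Let $H$ be as in (1.1), with any sequence $\sigma_N\in[0,1]$, and let $E_N$ be bulk energies. Put
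$$v_N=\frac1{2\pi^2}\log\frac{N}{1-\sigma_N+1/N}.$$
Then $h(E_N)/\sqrt{v_N}$ converges to a standard normal variable, in distribution and with all moments.

The remaining results are for **Gaussian entries**. Put $\omega=(N(1-\sigma))^{-1/2}$.

**Theorem 3 (coupling).** Let $1-\sigma\ge N^{-1+\delta}$. One can couple $\lambda$ with a GUE spectrum $\mu$ and a Gaussian field $\xi$, *independent of $\mu$*, with mean $M_\sigma$ and covariance $C_\sigma$, as follows. For all $\varepsilon,D>0$ and large $N$, with probability at least $1-N^{-D}$,
$$\left|N\rho(\gamma_k)(\lambda_k-\mu_k)+\xi(\gamma_k)\right|\le N^\varepsilon\omega\quad\text{for all bulk }\gamma_k.$$

With $\mathsf G$ the Barnes function, define
$$\Psi_N(\mathbf s,\mathbf E)=\prod_j\mathsf G\!\left(1+\tfrac{is_j}{2\pi}\right)\mathsf G\!\left(1-\tfrac{is_j}{2\pi}\right)\left(N(4-E_j^2)^{3/2}\right)^{s_j^2/4\pi^2}\prod_{j<l}e^{s_js_lC_1(E_j,E_l)}.$$

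**Theorem 4 (Fisher–Hartwig asymptotics).** Let $1-\sigma\ge N^{-1+\delta}$. For fixed distinct $E_1,\dots,E_r\in(-2,2)$, fixed real $s_1,\dots,s_r$ and any $\varepsilon>0$,
$$\mathbb Ee^{\sum_js_jh(E_j)}=\Psi_N(\mathbf s,\mathbf E)\exp\Big(\sum_js_jM_\sigma(E_j)+\frac12\sum_{j,l}s_js_lC_\sigma(E_j,E_l)\Big)\big(1+O(N^\varepsilon\omega)\big).$$

**Theorem 5 (optimal rigidity).** Let $T\asymp N^{-1+\vartheta}$ with $0<\vartheta<1$, and let $I\subset(-2,2)$ be a compact interval of positive length. For either sign,
$$\frac{\pi}{\log N}\sup_{E\in I}\big(\pm h(E)\big)\longrightarrow\sqrt2\,(1-\vartheta)+\vartheta\quad\text{in probability}.$$

This constant is strictly smaller than $\sqrt{2-\vartheta}$, the value for $N$ independent variables with the same variance. The mechanism is that of a branching random walk with decreasing variance [FZ], which Cipolloni and Landon [CL] found in real non-Hermitian matrices.

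For $1-\sigma\le N^{-1+o(1)}$ we obtain only the leading order, in Theorem 2.

**Methods and credit.** The characteristic method comes from [HL, LS2, Ca]. Section 3 proves a homogenization estimate of the kind developed in [BEYY, LSY, Bo]. Its rate is weaker than that of [Bo], but its short proof needs only rigidity of the two processes. Running a real flow and then a Hermitian flow, and replacing a small imaginary part by a Gaussian one, also appear in [EZ]. The Fourier arguments draw on [BEYY, LS2], and the comparison arguments on [TV, KY].

## 2. Preliminaries

An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\varepsilon Y$ w.o.p. for every $\varepsilon>0$. These bounds are uniform in deterministic parameters.

Let $m(z)=\int\rho(x)(x-z)^{-1}dx$. Then $z=-m-1/m$ and $m(E)=e^{i\theta}$. Let $G=(H-z)^{-1}$.

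We use two results from random matrix theory.

**Local law and rigidity** ([EKYY, Theorems 2.3 and 7.6], after rescaling by $1+O(1/N)$). Suppose the upper triangular entries of a Hermitian matrix are independent and centred, $\mathbb E|H_{ab}|^2=(1+\sigma\delta_{ab})/N$, and each moment of $\sqrt NH_{ab}$ is uniformly bounded. Then, for bulk $E$ and $N^{-1+\varepsilon}\le\eta\le1$,
$$|\lambda_k-\gamma_k|\prec\frac{N^{-2/3}}{\min(k,N+1-k)^{1/3}},\qquad\|h\|_\infty\prec1,\qquad |G_{ab}-\delta_{ab}m|(E+i\eta)\prec\frac1{\sqrt{N\eta}}. \tag{2.1}$$

**GUE asymptotics** [Ch, Theorem 1.1]. For the GUE,
$$\mathbb Ee^{\sum_js_jh(E_j)}=\Psi_N(\mathbf s,\mathbf E)\,(1+O(N^{-1/2})). \tag{2.2}$$
This is uniform for bounded $s_j$ with $|\operatorname{Im}s_j|\le1/2$, and for bulk $E_j$ whose mutual distances are bounded below.

Taking arguments in $(-\pi,0)$, define for $\operatorname{Im}z>0$
$$L(z)=\sum_k\log(\lambda_k-z)-N\int\log(x-z)\rho(x)\,dx=-\int\frac{h(x)}{x-z}\,dx,\qquad q=\frac1N\operatorname{Tr}G-m=-\frac{L'}N.$$
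In particular, $-\pi^{-1}\operatorname{Im}L$ is the Poisson integral of $h$. With $y=\operatorname{Im}z$ and $y'=\operatorname{Im}z'$,
$$|q(z)|+y|q'(z)|\le\frac{C\|h\|_\infty}{Ny},\qquad|L(z)-L(z')|\le C\|h\|_\infty\frac{|z-z'|}{y\wedge y'}. \tag{2.3}$$

### Flows

Let $\mathcal W$ be white noise on $\mathbb R\times[-2,2]$ with intensity $dt\,\rho(x)dx$. Then $dB_k=\sqrt N\,\mathcal W(dt\times(\gamma_{k-1},\gamma_k])$ defines independent Brownian motions. A *flow* is a solution of
$$d\lambda_k=\sqrt{\frac2{\beta N}}\,dB_k+\Big(\frac1N\sum_{l\ne k}\frac1{\lambda_k-\lambda_l}-\frac{\lambda_k}2\Big)dt,\qquad\beta\in\{1,2\},$$
started from the spectrum of a matrix $H^0$ of type (1.1) that is independent of the future noise. We allow $\beta=1$ only when $H^0$ is real.

There is a unique strong solution, with no collisions after the initial time. After time $t$ it is distributed as the spectrum of $e^{-t/2}H^0+\sqrt{1-e^{-t}}\,V$, where $V$ is an independent GOE ($\beta=1$) or GUE ($\beta=2$) matrix [AGZ, §4.3]. This matrix is again of type (1.1), so (2.1) holds at each time. The flow multiplies $\kappa_4$ by $e^{-2t}$. For $\beta=2$ it multiplies $\sigma$ by $e^{-t}$.

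We write $L_t,q_t$ for the quantities at time $t$, and $m_t=m+q_t$. Define the characteristic $z^{(t)}$ by $m(z^{(t)})=e^{-t/2}m(z)$. Thus
$$\partial_tz^{(t)}=m(z^{(t)})+z^{(t)}/2,\qquad E^{(t)}=-2\cosh(t/2)\cos\theta+2i\sinh(t/2)\sin\theta.$$
Fix a small $c_0>0$ and let $\mathcal D=\{z:\operatorname{Im}z\ge1/N,\ \sin\arg m(z)\ge c_0\}$. This set is invariant under $z\mapsto z^{(t)}$ and stays away from $\pm2$. On it, $\partial_t\operatorname{Im}z^{(t)}\ge c_0$.

Put $k(x)=k$ for $x\in(\gamma_{k-1},\gamma_k]$. Along $z_t=z^{(t_2-t)}$, Itô's formula and $m^2+zm+1=0$ give
$$dL_t(z_t)=\sqrt{\frac2\beta}\int\frac{\mathcal W(dt,dx)}{\lambda_{k(x)}(t)-z_t}-\Big(\frac N2q_t^2+\big(\tfrac1\beta-\tfrac12\big)m_t'\Big)(z_t)\,dt. \tag{2.4}$$

Define the Gaussian field
$$\Gamma_t(z)=\int_{-\infty}^t\int\frac{\mathcal W(dv,dx)}{x-z^{(t-v)}}=\sum_{n\ge1}\frac{g_n(t)}{\sqrt n}\,m(z)^n. \tag{2.5}$$
For each $t$, the $g_n(t)$ are independent standard normal variables. Indeed, $(x-z)^{-1}=\sum_{n\ge1}m(z)^nU_{n-1}(-x/2)$, and these Chebyshev polynomials are orthonormal for $\rho$.

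**Lemma 6.** For a flow on $[t_1,t_2]$, let
$$R_t=L_t-\sqrt{2/\beta}\,\Gamma_t-\big(\tfrac1\beta-\tfrac12\big)\log(1-m^2).$$
Then, for $z\in\mathcal D$ and whatever the length of the interval,
$$R_{t_2}(z)-R_{t_1}(z^{(t_2-t_1)})\prec\frac1{N(\operatorname{Im}z\wedge1)}.$$

*Proof.* We have $\frac d{dt}\log(1-m(z_t)^2)=-m'(z_t)$. So the drift of $R_t(z_t)$ is bounded by $N|q_t|^2+|q_t'|$. By (2.3), its $L^p$ norm is $O(N^{\varepsilon-1}y_t^{-2})$, where $y_t=\operatorname{Im}z_t$.

The martingale part has quadratic variation rate at most
$$2\int\Big|\frac1{\lambda_{k(x)}-z_t}-\frac1{x-z_t}\Big|^2\rho(x)\,dx\prec N^{-2}y_t^{-3}.$$
For $x$ away from $\pm2$, this bound follows from $|\lambda_{k(x)}-x|\prec1/N\le y_t$. For the other $x$, both denominators are w.o.p. at least $c(1+y_t)$, and $\int|\lambda_{k(x)}-x|^2\rho\,dx\prec N^{-2}$.

The rate is also always at most $8y_t^{-2}$. Hence its $L^p$ norm is $O(N^{\varepsilon-2}(y_t^{-3}+y_t^{-2}))$. Integrate in time using $-\dot y_t\ge c_0$, and apply the Burkholder–Davis–Gundy and Markov inequalities. ∎

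## 3. Homogenization

**Proposition 7.** Let $x,y$ be two $\beta=2$ flows on $[0,T]$ with the same noise, whose initial data are jointly independent of that noise. Assume $T\ge N^{-1+\delta}$ and put $T_1=T\wedge1$. For bulk $\gamma_k$,
$$\pi N\rho(\gamma_k)\big(x_k(T)-y_k(T)\big)=\operatorname{Im}(L_0^x-L_0^y)(\gamma_k^{(T)})+O_\prec\big((NT_1)^{-1/2}\big).$$

*Proof.* Fix $0<\varepsilon<\delta/20$ and $p\ge3$. In this proof put $E=\gamma_k$, $w_j=x_j-y_j$, and
$$\omega=(NT_1)^{-1/2},\qquad\eta=\omega T_1=\frac1{N\omega},\qquad\alpha=N^{2\varepsilon}\omega^2,\qquad\Lambda=N^\varepsilon\alpha\eta=\frac{N^{3\varepsilon}\omega}N.$$
Define $a$ by $\pi N\rho(E)a=\operatorname{Im}(L_0^x-L_0^y)(E^{(T)})$. Then $|a|\le C$ always, and $a\prec1/N$.

Write $I_b=[-2+b,2-b]$ and fix $b>0$ with $E\in I_b$. Let
$$J=\{j:\gamma_j\in I_{b/2}\},\qquad J_0=\{j:|\gamma_j-E|\le bT_1/4\}.$$
We work at times $t\in[T-N^\varepsilon\eta,T]$.

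**Step 1: local averages.** Let $K_{jl}=N^{-1}\eta/((\gamma_j-\gamma_l)^2+\eta^2)$. For $j\in J_0$ and $z=\gamma_j+i\eta$, Taylor expansion and rigidity give
$$\operatorname{Im}(L_t^x-L_t^y)(z)=N\sum_lK_{jl}w_l+O_\prec(\omega).$$
Apply Lemma 6 to both flows; the fields $\Gamma$ cancel. Then move from $z^{(t)}$ to $E^{(T)}$ using (2.3). Since $\sum_lK_{jl}=\pi\rho(E)+O(\omega+|\gamma_j-E|)$, we obtain
$$\sum_lK_{jl}(w_l-a)\prec\frac1N\Big(N^\varepsilon\omega+\frac{|\gamma_j-E|}{T_1}\Big). \tag{3.1}$$
Let $\Omega_t$ be the event that (3.1) for all $j\in J_0$, rigidity of $x(t)$ and $y(t)$, and the bound $a\prec1/N$ all hold with a loss of at most $N^{\varepsilon/2}$. For each $t$, this event holds w.o.p.

**Step 2: a barrier.** Let $\chi$ be smooth and nondecreasing, with $\chi(r)=r$ for $r\le b/16$ and $\chi$ constant for $r\ge b/8$. Put
$$\varphi(v)=\chi\Big(\sqrt{(v-E)^2+\eta^2}\big/T_1\Big),\qquad B(v)=a+N^{2\varepsilon-1}\varphi(v).$$
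Then $\varphi(v)\asymp\min(1,\omega+|v-E|/T_1)$, $|B'|\le C\alpha\ll1$ and $|B''|\le C\alpha/\eta$.

Let $\psi$ be smooth and nondecreasing, equal to the identity on $I_{b/4}$, and locally constant outside $I_{b/8}$. Define
$$U(x,y)=\psi(x)-\psi(y)-B(y),\qquad\Phi=U_+^p,\qquad Y_t=\sum_j\Phi(x_j,y_j).$$
Both $\psi$ and $\psi+B$ are nondecreasing, so $\Phi_{xy}\le0$.

Write $\mathsf D=\partial_x+\partial_y$. For a pair $j,l$, let $\Delta$ denote the value at $j$ minus the value at $l$. The martingale part of $Y$ has bounded integrands, and its drift is
$$\frac1N\sum_{j<l}\Pi_{jl}+\sum_j\Big(\frac{\mathsf D^2\Phi}{2N}-\frac{x\Phi_x+y\Phi_y}2\Big)(x_j,y_j),\qquad\Pi_{jl}=\frac{\Delta\Phi_x}{\Delta x}+\frac{\Delta\Phi_y}{\Delta y}.$$
Let a bar denote the average over the segment joining $(x_j,y_j)$ to $(x_l,y_l)$. Since $\Delta x\,\Delta y>0$,
$$\Pi_{jl}=\overline{\mathsf D^2\Phi}+\frac{(\Delta x-\Delta y)^2}{\Delta x\,\Delta y}\,\overline{\Phi_{xy}}\le\overline{\mathsf D^2\Phi}. \tag{3.2}$$
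So small gaps contribute with a favourable sign. In particular, the drift is always at most $N^C$.

**Step 3: the drift on $\Omega_t$.** Put $U_j=U(x_j,y_j)$, $f_j=p(U_j)_+^{p-1}$ and
$$\mathcal E=\frac\Lambda\eta\sum_j\big((U_j)_++\Lambda\big)^{p-1}.$$
Rigidity gives $|\psi(x_j)-\psi(y_j)|\le CN^{\varepsilon/2-1}$ for all $j$. Hence $U_j<0$ for $j\notin J_0$. It follows that $\Phi_x=f_j$ and $\Phi_y=-f_j(1+B'(y_j))$ at every $(x_j,y_j)$, and so
$$\Pi_{jl}=-\frac{\Delta f\,\Delta w}{\Delta x\,\Delta y}-\frac{\Delta(fB')}{\Delta y}. \tag{3.3}$$

*Near pairs: $j,l\in J$ with $|j-l|\le N^\varepsilon$.* Along the segment, $U\le\max(U_j,U_l)+C\Lambda$ and
$$\mathsf D^2\Phi\le C\big(\alpha^2U_+^{p-2}+\alpha\eta^{-1}U_+^{p-1}\big).$$
We have $N^{\varepsilon-1}\alpha^2\le\Lambda^2/\eta$ and $N^{\varepsilon-1}\alpha\le\Lambda$. By (3.2), these pairs contribute at most $C\mathcal E$. The same holds for the terms $\mathsf D^2\Phi/2N$.

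*Pairs with an index $l\notin J$.* These contribute only if the other index $j$ is in $J_0$. Then (3.3) gives $|\Pi_{jl}|\le Cf_j(|w_j|+|w_l|+\alpha)$. Moreover,
$$|w_j|+N^{-1}\sum_l|w_l|\le CN^{\varepsilon/2-1}\le C\alpha.$$
So these pairs, and also the terms $x\Phi_x+y\Phi_y$, contribute at most $C\alpha\sum_jf_j\le C\mathcal E$.

*Far pairs: $j,l\in J$ with $|j-l|>N^\varepsilon$.* Here $|\Delta x|\asymp|\Delta y|\asymp|\gamma_j-\gamma_l|$ and $\Delta w=\Delta U+O(\alpha|\Delta y|)$. Also $\Delta f\,\Delta U\ge0$. Thus (3.3) gives
$$\frac{\Pi_{jl}}N\le-\frac c\eta K_{jl}\,\Delta f\,\Delta U+C\alpha\frac{f_j+f_l}{|j-l|}.$$
The last terms sum to at most $C\alpha\log N\sum_jf_j\le C\mathcal E$. Let $\sum_l'$ run over those $l$ that form a far pair with $j$. By symmetry,
$$\sum_{\text{far pairs}}K_{jl}\,\Delta f\,\Delta U=\sum_{j\in J_0}f_j\,{\sum_l}'K_{jl}(U_j-U_l). \tag{3.4}$$

Fix $j\in J_0$. Since $N\eta\gg N^\varepsilon$, the indices with $|\gamma_l-\gamma_j|\le\eta$ show that
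$${\sum_l}'K_{jl}\ge c,\qquad{\sum_l}'K_{jl}\varphi(y_l)\ge c\,\varphi(\gamma_j).$$
Restricting the sum in (3.1) to $\sum'$ changes it by $O(N^{3\varepsilon/2-1}\omega)$. Therefore
$${\sum_l}'K_{jl}U_l\le\big(CN^{3\varepsilon/2}-cN^{2\varepsilon}\big)\varphi(\gamma_j)/N\le0,$$
and (3.4) is at least $cY_t$. By Young's inequality, the drift on $\Omega_t$ is at most $(-cY_t+CN\Lambda^p)/\eta$.

**Step 4: conclusion.** Apply these bounds to $e^{ct/\eta}Y_t$ and take expectations. Since $Y_t\le CN$ and $\Omega_t$ holds w.o.p.,
$$\mathbb EY_T\le CNe^{-cN^\varepsilon}+CN\Lambda^p.$$
As $p$ is arbitrary, $U_k(T)\le N^\varepsilon\Lambda$ w.o.p. Also $\varphi(y_k(T))\le C\omega$ w.o.p. Hence $w_k(T)-a\le CN^{4\varepsilon}\omega/N$ w.o.p. Exchanging $x$ and $y$ gives the lower bound. ∎

## 4. The Gaussian ensemble

### Proof of Theorem 3

The case $\sigma=0$ is trivial, so let $T<\infty$. Let $\mathcal W'$ be an independent copy of $\mathcal W$, with field $\Gamma'$. Construct two processes with independent initial data:

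* $\mu$ starts from the GUE at time $-N$ and follows the $\beta=2$ flow with noise $\mathcal W$.
* $\lambda$ starts from the GOE at time $-N$. Until time $0$ it follows the $\beta=1$ flow with noise $(\mathcal W+\mathcal W')/\sqrt2$. On $[0,T]$ it follows the $\beta=2$ flow with noise $\mathcal W$.

Then $\lambda(T)$ has the required law, and $\mu(T)$ is a GUE spectrum independent of $\mathcal W'$.

Apply Lemma 6 on $[-N,0]$. The terms at time $-N$ are w.o.p. exponentially small, since $|m(z^{(N)})|\le e^{-N/2}$. So, up to errors $O_\prec(1/(N(\operatorname{Im}z\wedge1)))$,
$$L_0^\mu=\Gamma_0,\qquad L_0^\lambda=\Gamma_0+\Gamma_0'+\tfrac12\log(1-m^2). \tag{4.1}$$
Applying the lemma on $[0,T]$ then gives, with the same error,
$$L_T^\lambda(z)=\Gamma_T(z)+\Gamma_0'(z^{(T)})+\tfrac12\log(1-\sigma m(z)^2). \tag{4.2}$$

Set $\xi(E)=M_\sigma(E)-\pi^{-1}\operatorname{Im}\Gamma_0'(E^{(T)})$. By (2.5), its covariance is $C_\sigma$. Insert (4.1) into Proposition 7, use $T\wedge1\asymp1-\sigma$, and take a union bound over $k$. ∎

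For the next two proofs, write $\hat\lambda_k=\pi N\rho(\gamma_k)(\lambda_k-\gamma_k)$, and likewise for other spectra. By (2.2), $\mathbb Ee^{\pi sh_\mu(E)}\le C_sN^{s^2/4}$ for real $s$. Since $\{\mu_k\le E\}=\{\mathcal N_\mu(E)\ge k\}$, Chernoff's bound gives, for fixed $x>0$ and bulk $\gamma_k$,
$$\mathbb P(|\hat\mu_k|>x\log N)\le N^{-x^2+o(1)}. \tag{4.3}$$

### Proof of Theorem 4

To control the exceptional event of the coupling, we first show that for each fixed $s$ and bulk $E$,
$$\mathbb Ee^{s|h(E)|}\le N^{C(s)}. \tag{4.4}$$

The $\beta=2$ flow is the Doob transform, by the Vandermonde determinant $\mathcal V$, of independent Ornstein–Uhlenbeck processes killed at their first collision. Let $p_T$ be the killed transition density. The ordered GOE density is proportional to $\mathcal V(y)e^{-N|y|^2/4}$. So $\lambda(T)$ has density proportional to
$$\mathcal V(x)\int_{y_1<\dots<y_N}e^{-N|y|^2/4}p_T(y,x)\,dy.$$
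The integral is a marginal of a Gaussian path measure restricted to the convex set of ordered paths. It is log-concave by Prékopa's theorem, after discretizing time and passing to the limit. The function $\mathcal V$ is log-concave on ordered vectors. Hence each $\hat\lambda_k$ has a log-concave law.

Fix $A\ge1$. Theorem 3 and (4.3) give $\mathbb P(|\hat\lambda_k|>A\log N)\le N^{-A^2/5}$ for large $N$. The functions $x\mapsto\log\mathbb P(\pm\hat\lambda_k>x)$ are concave. Comparing their values at $-A\log N$ and $A\log N$ gives
$$\mathbb P(|\hat\lambda_k|>x)\le2e^{-Ax/11}\qquad(x\ge A\log N).$$
It follows that $\mathbb P(|h(E)|>x)\le4e^{-cAx}$ for $CA\log N\le x\le c'N$, with $c,c',C$ independent of $A$. By monotonicity this extends to all $x\le N$ after reducing $c$. Taking $A$ large proves (4.4).

Now let $\varepsilon$ be small. Restrict to the $\xi$-measurable event $\max_j|\xi(E_j)|\le N^\varepsilon$, which holds w.o.p., and put
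$$E_j^\pm=E_j+\frac{\xi(E_j)\pm N^{3\varepsilon}\omega}{N\rho(E_j)}.$$
Then, w.o.p.,
$$\mathcal N_\mu(E_j^-)\le\mathcal N_\lambda(E_j)\le\mathcal N_\mu(E_j^+).$$
Indeed, rigidity handles the indices with $|k-NF(E_j)|>N^{2\varepsilon}$. For the others, use Theorem 3 and the bound $\xi(\gamma_k)-\xi(E_j)\prec N^{2\varepsilon}\omega^2$, which follows from the formulas for $M_\sigma$ and $C_\sigma$.

Also $NF(E_j^\pm)-NF(E_j)=\xi(E_j)+O(N^{3\varepsilon}\omega)$. Choosing signs according to those of the $s_j$, we can therefore bound $\sum_js_jh_\lambda(E_j)$ above and below by expressions
$$\sum_js_jh_\mu(E_j^\pm)+\sum_js_j\xi(E_j)+O(N^{3\varepsilon}\omega).$$
Condition on $\xi$ and apply (2.2). The exponential of each such expression has expectation
$$\Psi_N(\mathbf s,\mathbf E)\,\mathbb Ee^{\sum_js_j\xi(E_j)}\,(1+O(N^{3\varepsilon}\omega)),$$
which is bounded below by a positive constant. Its second moment is at most $N^C$. By this bound, (4.4) and Cauchy–Schwarz, the exceptional events are negligible. ∎

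### Proof of Theorem 5

Put $a=1-\vartheta$ and $x_*=\sqrt2a+1-a$.

**Upper bound.** We have $\pi h(\lambda_k)=-\hat\lambda_k+O_\prec(1/N)$, and $h$ is monotone between its unit jumps. So it suffices to bound $\max_k\hat\lambda_k$ over bulk indices; the argument for $-\hat\lambda_k$ is identical.

Let $\nu$ be a third $\beta=2$ flow on $[0,T]$, with noise $\mathcal W$ and independent GUE initial data. Put
$$X_k=\operatorname{Im}L_0^\lambda(\gamma_k^{(T)}),\qquad Y_k=\operatorname{Im}L_0^\mu(\gamma_k^{(T)}),\qquad D_k=\hat\nu_k(T)-\operatorname{Im}L_0^\nu(\gamma_k^{(T)}).$$
Then $D_k$ is independent of $(X_k,Y_k)$. Proposition 7 gives, w.o.p.,
$$\hat\lambda_k=X_k+D_k+O(1),\qquad\hat\mu_k=Y_k+D_k+O(1).$$
By (4.1), $X_k$ and $Y_k$ are w.o.p. within $O(1)$ of centred Gaussians. Their variances are $a\log N+O(1)$ and $\frac a2\log N+O(1)$, respectively.

For fixed $x,y>0$, independence and (4.3) give
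$$\mathbb P(D_k>x\log N)\,N^{-y^2/a+o(1)}\le N^{-(x+y)^2+o(1)}.$$
Taking $y=ax/(1-a)$ yields
$$\mathbb P(D_k>x\log N)\le N^{-x^2/(1-a)+o(1)}\le N^{1-a-2x+o(1)}.$$
The Gaussian tail similarly gives $\mathbb P(X_k>x\log N)\le N^{a-\sqrt2x+o(1)}$.

By (2.3), $X_k$ varies w.o.p. by $O(1)$ on blocks of $N^{1-a-\varepsilon'}$ indices, for any $\varepsilon'>0$. A union bound over blocks shows that $\max_kX_k\le(\sqrt2a+\varepsilon)\log N$ with probability $1-o(1)$.

Split the values of $X_k/\log N$ into $(-\infty,0]$ and finitely many arbitrarily short intervals covering $(0,\sqrt2a+\varepsilon]$. By independence,
$$\mathbb P\Big(\frac{X_k}{\log N}\le\sqrt2a+\varepsilon,\ \frac{X_k+D_k}{\log N}>x_*+\varepsilon\Big)\le\max_{0\le x\le\sqrt2a+\varepsilon}N^{1-\sqrt2x-2(x_*+\varepsilon-x)+o(1)}=N^{-1-\sqrt2\varepsilon+o(1)}.$$
A union bound over $k$ proves the upper bound.

**Lower bound.** Fix $a<a'<1$ and put $u=N^{-a'}$. By (4.2), $\operatorname{Im}L_T^\lambda(E^{(u)})$ is w.o.p. within $O(1)$ of a centred Gaussian field $Z(\theta)$ with covariance
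$$\frac12\log\frac1{|\theta-\theta'|+u}+\frac12\log\frac1{|\theta-\theta'|+T}+O(1).$$
Fix an integer $K\ge3$. Let $n=\lfloor\log_K(1/u)\rfloor$ and $n_1=\lfloor\log_K(1/T)\rfloor$. Consider the points
$$\theta_v=\theta_0+c\sum_{i=1}^nv_iK^{-i},\qquad v\in\{0,\dots,K-2\}^n,$$
with $\theta_0,c$ chosen so that their energies lie in a compact subset of the interior of $I$.

If $v\neq v'$ have a maximal common prefix of length $j$, then $|\theta_v-\theta_{v'}|\asymp_KK^{-j}$. So, up to $O_K(1)$, the variables $Z(\theta_v)$ have the covariance of a Gaussian branching random walk with $K-1$ children. Its step variance is $\log K$ for $n_1$ generations and $\frac12\log K$ afterwards.

Let $e_K$ be the expected maximum of $K-1$ independent standard normals. Choosing the best child in each generation shows that the expected maximum of this walk is at least
$$\frac{e_K}{\sqrt{2\log K}}\,(\sqrt2a+a'-a)\log N-O_K(1).$$
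For centred Gaussian vectors in $\mathbb R^d$ whose covariances differ entrywise by $O(1)$, the expected maxima differ by $O(\sqrt{\log d})$ [Cha]. By Gaussian concentration, $\max_v(\mp Z(\theta_v))$ satisfies the same lower bound in probability, up to $o(\log N)$.

Finally, $-\pi^{-1}\operatorname{Im}L$ is the Poisson integral of $h$. At our points the Poisson kernel gives mass $O(u)$ to $I^c$, and $\|h\|_\infty\prec1$. Hence, w.o.p.,
$$\pi\sup_I(\pm h)\ge\max_v(\mp Z(\theta_v))-O(1).$$
Let $K\to\infty$, so that $e_K/\sqrt{2\log K}\to1$, and let $a'\to1$. ∎

## 5. Comparison for general entries

Let $H,H'$ be independent matrices of type (1.1) with the same $\sigma$, and set
$$\Delta_{jl}=\mathbb E\,H_{12}^j\overline{H_{12}}^{\,l}-\mathbb E\,(H_{12}')^j\overline{H_{12}'}^{\,l}.$$
Form $H^\tau$ by taking each upper triangular entry, independently, from $H$ with probability $\tau$ and from $H'$ otherwise.

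Let $z=E+i\eta$ with $E$ in the bulk and $N^{-1.01}\le\eta\le1$. Put $Q=1+1/(N\eta)$ and $X=\operatorname{Im}L(z)$, computed for $H^\tau$. We claim that
$$\frac d{d\tau}\mathbb Ef(X)=\sum_{a<b}\sum_{j+l\in\{3,4\}}\frac{\Delta_{jl}}{j!\,l!}\,\mathbb E\,\partial_{ab}^j\partial_{ba}^lf(X)+O\big(\|f\|_{C^5}N^{-1/2+\varepsilon}Q^5\big). \tag{5.1}$$

To prove this, note that $\partial_{ab}L=G_{ba}$ and $\partial_{ab}G_{cd}=-G_{ca}G_{bd}$. So a derivative of $f(X)$ of order $r$ is a sum of terms, each a derivative of $f$ times $r$ entries of $G(z)$ or $G(\bar z)$. In each term, the indices $a$ and $b$ both occur $r$ times.

Ward's identity gives $|\partial_\eta G_{cd}|\le\eta^{-1}\max_e|G_{ee}|$. With (2.1), this yields $\max_{c,d}|G_{cd}|\prec Q$. By resolvent expansion, this bound persists when the $(a,b)$ entry is changed to any value of size at most $N^{-1/2+\varepsilon}$. On exceptional events we use $\|G\|\le1/\eta$.

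The left side of (5.1) is the sum over $a\le b$ of the expected change when the $(a,b)$ entry is switched from $H'_{ab}$ to $H_{ab}$. Expand around the value $0$, to order four off the diagonal and to order two on it. The first two moments match. Then restore the entry inside the third and fourth derivatives. This changes their expectations by $O(\|f\|_{C^5}N^{-1+\varepsilon}Q^5)$ and $O(\|f\|_{C^5}N^{-1/2+\varepsilon}Q^5)$, respectively; the first bound uses that the entry is centred. This proves (5.1).

For a matrix of type (1.1) and $m=m(z)$, define
$$\mathsf M=\operatorname{Im}\Big(\frac12\log(1-\sigma m^2)-\frac{\kappa_4}4m^4\Big),\qquad\mathsf V=\sum_{n\ge1}\frac{1+\sigma^n}n(\operatorname{Im}m^n)^2+\frac{\kappa_4}2(\operatorname{Im}m^2)^2. \tag{5.2}$$

**Lemma 8.** If $z\in\mathcal D$ and $\eta=\operatorname{Im}z\asymp N^{-2/5}$, then for all real $u$,
$$\big|\mathbb Ee^{iu\operatorname{Im}L(z)}-e^{iu\mathsf M-u^2\mathsf V/2}\big|\le Ce^{Cu^2}N^{-1/11}.$$

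*Proof.* For Gaussian entries this follows from (4.2), or from (4.1) if $\sigma=0$. In general, use (5.1) with $H'$ Gaussian and $f(x)=e^{iux}$.

Each third-order term has three off-diagonal factors or exactly one. Up to powers of $u$, those with three contribute $O_\prec(N^{1/2}(N\eta)^{-3/2})$. The others have the form
$$O(N^{-3/2})\,e^{iuX}\sum_{a<b}G_{aa}G_{ab}G_{bb},$$
with possible transposes and conjugates. Dyadic splitting partitions $\{a<b\}$ into rectangles $I\times J$ with $\sum\sqrt{|I||J|}\le CN\log N$. Since $\|G\|\le1/\eta$, the sum over one rectangle is $O_\prec(\sqrt{|I||J|}/\eta)$. So these terms contribute $O_\prec(N^{-1/10})$.

In the fourth-order terms, replace $G_{cd}$ by $\delta_{cd}m$, at total cost $O_\prec((1+|u|)^4(N\eta)^{-1/2})$. Adding $w$ to $H_{ab}$ and $\bar w$ to $H_{ba}$ multiplies $\det(H-z)$ by
$$(1+wG_{ba})(1+\bar wG_{ab})-|w|^2G_{aa}G_{bb}.$$
So the resulting Taylor coefficients are those of $e^{iuX}\exp(iu\operatorname{Im}\log(1-|w|^2m^2))$. Since $\Delta_{22}=\kappa_4/N^2$, we obtain
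$$\frac d{d\tau}\mathbb Ee^{iuX}=-\frac{\kappa_4}4\big(iu\operatorname{Im}m^4+u^2(\operatorname{Im}m^2)^2\big)\mathbb Ee^{iuX}+O\big((1+|u|)^5N^{-1/11}\big).$$
Integrate from $\tau=0$ to $\tau=1$. ∎

**Lemma 9.** Let $H$ be as in (1.1), and put $t_*=N^{-2/5}$ and $\ell=N^{-1-1/200}$. There is a process on an interval $[-t_+,0]$, with $t_*\le t_+\le3t_*$, consisting of a $\beta=1$ flow followed by a $\beta=2$ flow, either possibly absent. It has the following properties:

* The $\beta=2$ phase lasts at least $T\wedge t_*$.
* The final state $\lambda'$ is distributed as the spectrum of a matrix $H'$ with parameters $\sigma$ and $\kappa_4+O(t_*)$.
* For bulk $E$ and all $k$,
$$\mathbb P(\lambda_k'\le E-2\ell)-N^{-1/20}\le\mathbb P(\lambda_k\le E)\le\mathbb P(\lambda_k'\le E+2\ell)+N^{-1/20}. \tag{5.3}$$

*Proof.* We begin with moment matching. Let $W$ have moments $0,1,\mathsf m_3,\mathsf m_4$, and put $d=\mathsf m_4-\mathsf m_3^2\ge1$. Let $r>0$ satisfy $1/3\le r^2\le1$. Define $W^0$ to be $0$ with probability $1-1/d$, and otherwise to be the centred variable supported on the two roots of $x^2-r^{-3}\mathsf m_3x-d$.

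Then $W^0$ is bounded, with moments $0,\ 1,\ r^{-3}\mathsf m_3,\ r^{-6}\mathsf m_3^2+d$. If $g$ is an independent standard normal, $rW^0+\sqrt{1-r^2}\,g$ matches three moments of $W$, and the fourth up to $O(1-r^2)$. We take Gaussian diagonal entries below.

*If $T>2t_*$,* start from a matrix with parameter $\sigma e^{t_*}$ and run $\beta=2$ for time $t_*$. The normalized real and imaginary parts of the final entries have the form above, with
$$r_S^2=\frac{e^{-t_*}+\sigma}{1+\sigma},\qquad r_A^2=\frac{e^{-t_*}-\sigma}{1-\sigma}\ge\frac13.$$
Choose the initial entries to match those of $S$ and $A$. Then three moments of $H'_{12}$ and $H_{12}$ agree. Since $(1-\sigma)^2(1-r_A^2)\le t_*$, the fourth moments agree up to $O(t_*N^{-2})$.

*If $T\le2t_*$,* start from a real matrix, run $\beta=1$ for time $t_*$, and then run $\beta=2$ for time $T$. Match the real parts as above, now with $r^2=1-O(t_*)$. The imaginary parts have size $\sqrt{T/N}$. So the third moments differ by $O((T/N)^{3/2})$, and the fourth by $O(t_*N^{-2})$.

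In both cases $\Delta_{jl}=O(N^{-2-1/10})$ for $j+l\in\{3,4\}$.

Take $\eta=N^{-1.01}$ and set $\mathcal N_\eta(E)=-\pi^{-1}\sum_j\arg(\lambda_j-E-i\eta)$. By rigidity,
$$\sum_{|\lambda_j-E|\ge\ell}\frac\eta{|\lambda_j-E|}\prec\frac\eta\ell.$$
Hence $\mathcal N(E-\ell)-\frac14\le\mathcal N_\eta(E)\le\mathcal N(E+\ell)+\frac14$ w.o.p., for both matrices.

Let $f$ be a smooth step rising from $0$ at $k-\frac12$ to $1$ at $k-\frac14$. Then, w.o.p.,
$$\mathbf 1(\lambda_k\le E)\le f(\mathcal N_\eta(E+\ell))\le\mathbf 1(\lambda_k\le E+2\ell).$$
By (5.1), the expectation of the middle term differs between $H$ and $H'$ by $O(N^{-1/10+4/100+\varepsilon})$. This gives the upper bound in (5.3). Exchanging the matrices gives the lower bound. ∎

Fix $0<\delta\le1/5$ and put $t_0=N^{-1+\delta}$. For the process of Lemma 9, set
$$X=\operatorname{Im}L_{-t_0}(E^{(t_0)}),\qquad\tilde\sigma=\min(\sigma,e^{-t_0}),\qquad V_0=\pi^2C_{e^{-t_0}}(E,E).$$

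**Lemma 10.** For some $c=c(\delta)>0$, the law of $X$ is within Kolmogorov distance $N^{-c}$ of the normal law with mean and variance
$$M=-\pi M_{\tilde\sigma}(E)-\frac{\kappa_4}4\sin4\theta,\qquad V=V_0+\pi^2C_{\tilde\sigma}(E,E)+\frac{\kappa_4}2\sin^22\theta.$$

*Proof.* Lemma 6, applied to each phase, gives
$$X=X_0+Z+O_\prec(N^{-\delta}),\qquad X_0=\operatorname{Im}L_{-t_+}(E^{(t_+)}),$$
where $Z$ is Gaussian and independent of $X_0$.

The mean and variance of $Z$ are exactly the increments of (5.2) along the characteristic. Indeed, the $\kappa_4$ terms in (5.2) are constant along it. For $\beta=2$ the $\sigma$ terms are constant too, while for $\beta=1$ we have $\sigma=1$. By (2.5), a phase of length $t$ ending at the value $m$ adds variance
$$\frac2\beta\sum_n\frac{1-e^{-nt}}n(\operatorname{Im}m^n)^2.$$
In particular, $\operatorname{Var}Z\ge\frac12\log(t_*/t_0)-C\ge c\log N$. The final values of (5.2) are $M+O(t_*)$ and $V+O(t_*)$.

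Multiply the estimate of Lemma 8 for $X_0$ by $\mathbb Ee^{iuZ}$. The error becomes $O(N^{-1/11}e^{-u^2})$. By Fourier inversion, the density of $X_0+Z$ is uniformly within $O(N^{-1/11})$ of the claimed normal density. Both laws are concentrated w.o.p. on $[-N^\varepsilon,N^\varepsilon]$, so their distribution functions are close. The normal density is bounded, so the error $O_\prec(N^{-\delta})$ is harmless. ∎

## 6. Proof of Theorem 1

We may assume $\delta\le1/5$. Since $t_0\le T\wedge t_*$, we have $\beta=2$ on $[-t_0,0]$ and $\tilde\sigma=\sigma$. Let $\varepsilon>0$ be small, and consider indices with $|k-NF(E)|\le N^\varepsilon$. Below, $c$ depends only on $\delta$.

Let $\nu$ be a $\beta=2$ flow on $[-t_0,0]$ with the same noise and independent GUE initial data. The variable
$$D_k=\pi N\rho(E)(\nu_k(0)-E)-\operatorname{Im}L^\nu_{-t_0}(E^{(t_0)})$$
is independent of $X$, and its law does not depend on $H$. By Proposition 7 and (2.3),
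$$\pi N\rho(E)(\lambda_k'-E)=X+D_k+O_\prec(N^{-\delta/2}).$$

Let $P_{M,V}$ be the distribution function of $D_k$ plus an independent normal variable with mean $M$ and variance $V$. It is 1-Lipschitz. Lemmas 9 and 10 therefore give
$$\mathbb P(\mathcal N(E)\ge k)=P_{M,V}(0)+O(N^{-c}).$$
Apply the same reasoning to a stationary GUE flow $\mu$, using (4.1) in place of Lemma 10. With $E_x=E-x/(\pi N\rho(E))$, we get, uniformly in $x$,
$$\mathbb P(\mathcal N_\mu(E_x)\ge k)=P_{0,V_0}(-x)+O(N^{-c}).$$

We have $M=O(1)$ and $-C\le V-V_0\le C\log N$. Since $V-V_0$ may be negative, we use a signed kernel. Let $\chi$ be smooth, even, compactly supported and equal to $1$ on $[-1,1]$. Define a real function $\Theta$ by
$$\int e^{iux}\Theta(x)\,dx=\chi(u)\,e^{iuM-u^2(V-V_0)/2}. \tag{6.1}$$
Then $\int\Theta=1$, and $|\Theta(x)|\le C_j(\log N)^j(1+|x|)^{-j}$ for every $j$. Fourier inversion and $V\ge c\log N$ give
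$$\|P_{M,V}-\Theta*P_{0,V_0}\|_\infty\le C\int_{|u|\ge1}e^{-u^2V/2}\,du=O(N^{-c}).$$
Hence
$$\mathbb P(\mathcal N(E)\ge k)=\int_{|x|\le N^{\varepsilon/2}}\mathbb P(\mathcal N_\mu(E_x)\ge k)\,\Theta(x)\,dx+O(N^{-c}).$$

All these counts lie w.o.p. in the range of $k$ under consideration. Also $NF(E_x)-NF(E)=-x/\pi+O(x^2/N)$. Sum by parts, taking $\varepsilon$ small in terms of $j$. For each fixed $j$, this gives
$$\mathbb Eh(E)^j=\int_{|x|\le N^{\varepsilon/2}}\mathbb E\big(h_\mu(E_x)-x/\pi\big)^j\,\Theta(x)\,dx+O(N^{-c}).$$
By (2.2) and Cauchy's estimates, the moments of $h_\mu(E_x)$ and $h_\mu(E)$ differ by $O(N^{-1/3})$, and they are bounded by powers of $\log N$. So we may replace $E_x$ by $E$ and integrate over all $x$.

By (6.1), it follows that the cumulants of $h(E)$ equal, up to $O(N^{-c})$, the derivatives at $s=0$ of
$$\log\Psi_N(s,E)-\frac{sM}\pi+\frac{s^2(V-V_0)}{2\pi^2}.$$
The stated formulas now follow from $|1-\sigma e^{2i\theta}|^2=(1+\sigma)^2-\sigma E^2$ and
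$$\log\big(\mathsf G(1+w)\mathsf G(1-w)\big)=-(1+\gamma_{\rm Euler})w^2-\sum_{j\ge2}\frac{\zeta(2j-1)}jw^{2j}.\qquad∎$$

## 7. Proof of Theorem 2

Now $\sigma$ is arbitrary. Let $h_0$ be the centred counting function at time $0$ of the process in Lemma 9, and let $X$ be as in Lemma 10. We show that, for large $N$,
$$\|\pi h_0(E)+X\|_{L^p}\le C_p\sqrt{\delta\log N}, \tag{7.1}$$
with $C_p$ independent of $\delta$. The argument adapts [Ca, §§4 and 8] to both values of $\beta$.

Let $R_0\le R\le N^{\delta/2}$, where $R_0$ is a large constant. For $t\in[-t_0,0]$ put $z_t=(E+iR/N)^{(-t)}$ and $y=\operatorname{Im}z_t$. Write $q=q_t(z_t)$, $q'=q_t'(z_t)$ and $b_N=(1/\beta-1/2)/N$. Itô's formula gives
$$dq=\big[(m'+\tfrac12+q')q+b_Nm_t''\big]dt+d\mathcal M^0,$$
$$dq'=\big[(2m'+1+q')q'+qm_t''+b_Nm_t'''\big]dt+d\mathcal M^1,$$
where $d\langle\mathcal M^j\rangle\le CN^{-3}\sum_k|\lambda_k-z_t|^{-4-2j}dt$.

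Stop when $|q|\ge(Ny)^{-3/4}$ or $y|q'|\ge(Ny)^{-2/3}$. Before stopping, $\operatorname{Im}m_t\le2$. Hence $N^{-1}\sum_k|\lambda_k-z_t|^{-j}\le2y^{1-j}$ for $j\ge2$, and $\langle\mathcal M^j\rangle\le CN^{-2}y^{-2-2j}$.

Apply the exponential martingale inequality at dyadic values of $y$. Outside an event of probability $Ce^{-cR^{2/5}}$, up to the stopping time,
$$|\mathcal M^0|+y|\mathcal M^1|\le(Ny)^{-4/5}.$$
At time $-t_0$, (2.3) gives $|q|+y|q'|\le(Ny)^{-4/5}$ w.o.p. Integrating the drifts with $-\dot y\ge c$, we get
$$|q|\le C(Ny)^{-4/5}+Ct_0(Ny)^{-3/4},\qquad y|q'|\le C(Ny)^{-3/4}+Ct_0(Ny)^{-2/3}.$$
For large $R_0$ these bounds are strictly below the thresholds. So on this event the process does not stop.

The drift in (2.4) then integrates to $O(1)$. The stopped martingale in (2.4) has quadratic variation at most $C\int dt/y\le C\delta\log N$. By (2.3), $\operatorname{Im}L_{-t_0}(z_{-t_0})=X+O(1)$ w.o.p.

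At time $0$, use the elementary inequality
$$\Big|\pi\mathbf 1_{v\le0}+\arg(v-i\eta)+\frac{\eta v}{v^2+\eta^2}\Big|\le\frac{C\eta^2}{v^2+\eta^2}$$
with $\eta=R/N$. It gives
$$|\pi h_0(E)+\operatorname{Im}L_0(z_0)|\le CR\,(|m_0(z_0)|+|m(z_0)|)\le CR.$$
Altogether, for every $D$,
$$\mathbb P\big(|\pi h_0(E)+X|>CR\big)\le Ce^{-cR^{2/5}}+2e^{-cR^2/(\delta\log N)}+O(N^{-D}).$$
Since $\pi h_0(E)+X$ is $O_\prec(1)$ and always $O(N)$, integration over $R$ proves (7.1).

In Lemma 10, $M=O(1)$ and $V=\pi^2v_N+O(\delta\log N)$. Since $X\prec1$ and $|X|\le\pi N$, that lemma shows that $X/\sqrt V$ converges to a standard normal with all moments. Use (7.1), and let $N\to\infty$ and then $\delta\to0$. This proves the theorem for $H'$, along any sequence of bulk energies.

It remains to pass to $H$. Let $f$ be either of the nondecreasing functions $x_+^j$ and $-x_-^j$. By (5.3) and rigidity, $\mathbb Ef(h(E)/\sqrt{v_N})$ lies, up to $o(1)$, between the two quantities
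$$\mathbb Ef\Big(\frac{h_0(E\pm2\ell)+NF(E\pm2\ell)-NF(E)}{\sqrt{v_N}}\Big).$$
Since $N\ell\to0$, both converge to the Gaussian value. So all moments converge, and convergence in distribution follows. ∎
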